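\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\tinv}{\widetilde{\mathrm{inv}}}

\begin{document}

\title[Dellac configurations and self-dual flags]
{Symmetric Dellac configurations and self-dual flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bigeni and Feigin on
the cellular decompositions and Poincar\'e polynomials of the symplectic and
orthogonal degenerate flag varieties. One argument covers all four families.
We realize each variety by self-dual flags in a space of twice the dimension,
and use the fact that duality is linear in logarithmic coordinates on Schubert
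cells. The cells become eigenspaces, and the two statistics on symmetric Dellac
configurations are their dimensions.
\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this paper is to explain, by linear algebra alone, why symmetric
Dellac configurations control the topology of the symplectic and orthogonal
degenerate flag varieties.

Degenerate flag varieties come from the PBW filtration on irreducible
representations \cite{F2}. Let $E=\bC^N$ have basis $e_1,\dots,e_N$, and let
$pr_k$ be the operator that sets the $k$-th coordinate to zero. In type $A$ one
obtains the variety $F^a_N$ of sequences $(V_k)_{k=1}^{N-1}$ of subspaces with
$\dim V_k=k$ and $pr_{k+1}V_k\subset V_{k+1}$. Feigin \cite{F1} cut it into
affine cells labeled by Dellac configurations \cite{De}, and showed that the
dimension of a cell is the number of inversions of its label. The symplectic
version is due to Feigin, Finkelberg and Littelmann \cite{FFL}. Cerulli Irelli
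and Lanini \cite{CL} identified the varieties of both types with Schubert
varieties for larger groups. Fang and Fourier \cite{FF} then matched the torus
fixed points in type $C$ with the centrally symmetric Dellac configurations.

Bigeni and Feigin \cite{BF1} added an odd symplectic family and two orthogonal
families, and found the Poincar\'e polynomials of all four (see also \cite{BF2}
for the enumeration of the configurations). Their answer prompts three
questions.
\begin{itemize}
\item Can the four families be treated at once?
\item Why do the same configurations serve both kinds of bilinear form?
\item Why is a centrally symmetric inversion counted in the symplectic case and
discarded in the orthogonal case?
\end{itemize}
The proof below answers all three.

We first define the varieties. Fix $N\ge1$, $n=\lfloor N/2\rfloor$ and
$\ve=\pm1$. Give $E$ a bilinear form of maximal rank subject to
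$(y,x)=\ve(x,y)$, such that $(e_a,e_{N+1-a})=1$ for $a\le n$ and $(e_a,e_b)=0$
for $a+b\ne N+1$. A point of the projective variety $F^a_E$ is a sequence
$(V_1,\dots,V_n)$ of subspaces of $E$ such that
\begin{itemize}
\item $\dim V_k=k$ for all $k$, and $pr_{k+1}V_k\subset V_{k+1}$ for $k<n$;
\item $(V_n,V_n)=0$ if $N$ is even, and $(V_n,pr_{n+1}V_n)=0$ if $N$ is odd.
\end{itemize}
We put $V_0=0$. The variety is denoted by $SpF^a_N$ if $\ve=-1$ and by
$SOF^a_N$ if $\ve=1$.

Next come the configurations. A \emph{tableau} is a map
$D:\{1,\dots,2N\}\to\{1,\dots,N\}$ that takes each value twice. One pictures a
board with $2N$ rows and $N$ columns, with a point in row $i$ and column $D(i)$
for each $i$. A tableau is a \emph{Dellac configuration} if
\begin{equation}\label{dellac}
D(i)\le i\le N+D(i)\qquad\text{for all } i.
\end{equation}
Write $\bar i=2N+1-i$. The central reflection of the board sends $D$ to the
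tableau $RD$ given by $RD(i)=N+1-D(\bar i)$. We call $D$ \emph{symmetric} if
$RD=D$, and write $SDC_N$ for the set of symmetric Dellac configurations.

An \emph{inversion} of $D$ is a pair $(i,j)$ with $i<j$ and $D(i)>D(j)$. The
reflection $(i,j)\mapsto(\bar j,\bar i)$ takes the inversions of $D$ to those
of $RD$. For symmetric $D$ it is therefore an involution on the set of
inversions. Let $\tinv(D)$ be the number of its orbits, and $\tinv'(D)$ the
number of its two-element orbits.

A \emph{cellular decomposition} of a variety is a finite partition into
subvarieties isomorphic to affine spaces, which can be listed so that the union
of the first $m$ is closed for every $m$. The Poincar\'e polynomial of $Y$ is
$P_Y(q)=\sum_d q^d\dim H^{2d}(Y,\bC)$. Here is the main theorem of \cite{BF1},
with the statistics spelled out.

\begin{thm}[Bigeni--Feigin]\label{main}
The variety $F^a_E$ has a cellular decomposition with cells $C(D)$,
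$D\in SDC_N$. The dimension of $C(D)$ is $\tinv(D)$ in the symplectic case and
$\tinv'(D)$ in the orthogonal case. The odd cohomology of $F^a_E$ vanishes, its
Euler characteristic is $|SDC_N|$, and
\[
P_{SpF^a_N}(q)=\sum_{D\in SDC_N}q^{\tinv(D)},\qquad
P_{SOF^a_N}(q)=\sum_{D\in SDC_N}q^{\tinv'(D)}.
\]
\end{thm}

The proof in \cite{BF1} goes family by family. For $SpF^a_{2n}$ it cuts the
type $A$ cells by linear equations, computes the dimensions by a recursion with
correction terms, and matches the recursion with inversions in a second
induction. The other three families are handled by analogy, although for odd
$N$ the equations need not be linear (see the Appendix). For $SpF^a_{2n}$ one
can also combine \cite{CL} and \cite{FF} with the Bruhat decomposition and the
length formula in type $C$. That route requires identifying a Schubert variety
and the Bruhat interval below it. We know of no such treatment of the other
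three families.

Our proof has no induction and no separate cases, and it uses neither Weyl
groups nor the Bruhat order. We parametrize the cells of a flag variety of
$\bC^{2N}$ by matrices $X$ supported on the inversions of a tableau $D$, in
such a way that taking orthogonal complements becomes the map
$(D,X)\mapsto(RD,-X^*)$. Then $F^a_E$ is the set of fixed points of this map
for which $D$ satisfies \eqref{dellac}.

Several ingredients are borrowed. The maps $\pi_k$ of Section \ref{Degenerate}
are those of \cite{CL}, up to indexing. The reading of Dellac configurations as
coordinate flags in $\bC^{2N}$ is from \cite{FF}. Obtaining isotropic Schubert
cells as fixed loci in type $A$ cells is classical, see \cite{St} and
\cite[Chapters 6, 7]{LR}. Related involutions are used for other symplectic
degenerations in \cite{BCFF,FLMP}. What we add is the observation that one
non-degenerate form on $\bC^{2N}$ captures the last condition in the definition
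of $F^a_E$ for both signs and both parities, and the resulting direct
derivation of the two statistics.

The text has two sections. Section \ref{Classical} proves the two classical
facts about flags that we need. Section \ref{Degenerate} realizes $F^a_E$ by
self-dual flags and deduces Theorem \ref{main}. The Appendix contains examples.

\section{Classical picture}\label{Classical}
Let $W=\bC^{2N}$ have basis $f_1,\dots,f_{2N}$, and put
$W_i=\spn(f_1,\dots,f_i)$. By a \emph{flag} we mean a chain
\[
U=(0=U_0\subset U_1\subset\dots\subset U_N=W),\qquad \dim U_k=2k.
\]
Flags form a projective variety $Fl$. Let $M_{ij}$ be the matrix unit that
sends $f_j$ to $f_i$. To a tableau $D$ we attach a coordinate flag $U^D$ and a
space $\fn_D$ of strictly upper triangular matrices:
\[
U^D_k=\spn\bigl(f_i:\ D(i)\le k\bigr),\qquad
\fn_D=\spn\bigl(M_{ij}:\ (i,j)\text{ is an inversion of }D\bigr).
\]

\subsection{Type A}
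The first lemma is Gaussian elimination.

\begin{lem}\label{cells}
For each tableau $D$, the map $X\mapsto\exp(X)U^D$ is an isomorphism from
$\fn_D$ onto a subvariety $\Omega(D)\subset Fl$. These subvarieties form a
cellular decomposition of $Fl$.
\end{lem}

\begin{proof}
If $(i,j)$ and $(j,l)$ are inversions, then so is $(i,l)$. Thus $\fn_D$ is
closed under multiplication, and $\exp$ and $\log$ are mutually inverse
polynomial maps between $\fn_D$ and $1+\fn_D$. So we may work with
$g\in1+\fn_D$ in place of $\exp(X)$.

The \emph{pivot} of a nonzero vector is the index of its last nonzero
coordinate. For a flag $U$, the vectors of $U_k$ have exactly $2k$ different
pivots. Hence there is a unique tableau $D$ such that the set of pivots of
$U_k$ is $\{i:D(i)\le k\}$ for all $k$. Define $\Omega(D)$ as the set of flags
with this tableau. Upper unitriangular matrices preserve pivots, so
$(1+\fn_D)U^D\subset\Omega(D)$.

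Conversely, let $U\in\Omega(D)$. The coordinate projection $U_k\to U^D_k$ is
injective, because it keeps all pivot coordinates, and so it is bijective. Let
$u_j\in U_{D(j)}$ be the preimage of $f_j$. Its pivot can only be $j$, so $u_j$
is the unique vector of $U_{D(j)}$ of the form
\[
f_j+\sum_{i<j,\ D(i)>D(j)}x_{ij}f_i .
\]
For $g\in1+\fn_D$, the equality $gU^D=U$ means that $gf_j\in U_{D(j)}$ for all
$j$, that is, $gf_j=u_j$ for all $j$. So there is exactly one such $g$. By
Cramer's rule it depends regularly on $U$.

It remains to list the cells. On $\Omega(D)$ the dimension of $U_k\cap W_i$
equals $|\{j\le i:D(j)\le k\}|$. These numbers determine $D$; let $r(D)$ be
their sum over all $k$ and $i$. Each dimension can only go up under
specialization, so the closure of $\Omega(D)$ meets another cell $\Omega(D')$
only if $r(D')>r(D)$. If the cells are listed in weakly decreasing order of
$r$, then every initial union is closed.
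\end{proof}

\subsection{Types C and D}
We give $W$ the bilinear form
\[
\langle f_i,f_j\rangle=s_i\,\delta_{j,\bar i},\qquad
s_i=\begin{cases}\ve,& i\le N,\\ 1,& i>N.\end{cases}
\]
It is non-degenerate, and $\langle v,u\rangle=\ve\langle u,v\rangle$ because
$s_is_{\bar i}=\ve$. Note that $W_i^\perp=W_{2N-i}$. The adjoint of an operator
$X$ is defined by $\langle Xu,v\rangle=\langle u,X^*v\rangle$. The \emph{dual}
of a flag $U$ is the flag $U^\vee$ with $U^\vee_k=U_{N-k}^\perp$, and $U$ is
\emph{self-dual} if $U^\vee=U$. This is a closed condition.

\begin{lem}\label{dual}
For $X\in\fn_D$, the flag $\exp(X)U^D$ is self-dual if and only if $RD=D$ and
$X^*=-X$. If $RD=D$, then the vector space $\{X\in\fn_D:X^*=-X\}$ has dimension
$\tinv(D)$ for $\ve=-1$ and $\tinv'(D)$ for $\ve=1$.
\end{lem}

\begin{proof}
Evaluating the form on basis vectors gives
\[
(U^D)^\vee=U^{RD},\qquad M_{ij}^*=s_is_jM_{\bar j\,\bar i}.
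\]
In particular, $X^*\in\fn_{RD}$. Since $(gL)^\perp=(g^*)^{-1}L^\perp$ for any
subspace $L$ and any invertible operator $g$, we obtain
\[
\bigl(\exp(X)U^D\bigr)^\vee=\exp(-X^*)\,U^{RD}.
\]
By Lemma \ref{cells}, a flag determines its pair $(D,X)$. This proves the first
claim.

Now let $RD=D$ and $X=\sum x_{ij}M_{ij}\in\fn_D$. The equation $X^*=-X$ says
that
\[
x_{\bar j\,\bar i}=-s_is_j\,x_{ij}\qquad\text{for every inversion }(i,j).
\]
On a two-element orbit the two equations are equivalent, since
$s_is_j=s_{\bar i}s_{\bar j}$, and they leave one free parameter. For a fixed
inversion $(i,\bar i)$ the equation reads
$x_{i\,\bar i}=-\ve\,x_{i\,\bar i}$. It leaves one free parameter if $\ve=-1$
and none if $\ve=1$.
\end{proof}

\section{Degenerate flags: symplectic and orthogonal cases}\label{Degenerate}

\subsection{Doubling the space}
In $W$, the projections $pr_k$ turn into inclusions.

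\begin{lem}\label{double}
The variety $F^a_E$ is isomorphic to the variety $Y$ of self-dual flags $U$
such that, for all $k=0,\dots,N$,
\begin{equation}\label{band}
W_k\subset U_k\subset W_{N+k}.
\end{equation}
\end{lem}

\begin{proof}
Let $\pi_k:W_{N+k}\to E$ be the linear map with kernel $W_k$ that sends
\[
f_{k+1},\dots,f_N,f_{N+1},\dots,f_{N+k}\quad\text{to}\quad
e_{k+1},\dots,e_N,e_1,\dots,e_k .
\]
Then $V_k\mapsto U_k=\pi_k^{-1}(V_k)$ identifies the Grassmannian of
$k$-dimensional subspaces of $E$ with the variety of $2k$-dimensional subspaces
satisfying \eqref{band}. On $W_{N+k}$ we have $\pi_{k+1}=pr_{k+1}\pi_k$. Hence
$\pi_{k+1}U_k=pr_{k+1}V_k$, and the condition $pr_{k+1}V_k\subset V_{k+1}$
becomes $U_k\subset U_{k+1}$.

The only nonzero products among $f_1,\dots,f_{N+n}$ are
$\langle f_{N+a},f_{N+1-a}\rangle=1$ and
$\langle f_{N+1-a},f_{N+a}\rangle=\ve$ for $1\le a\le n$. The map $\pi_n$ sends
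$f_{N+a}$ to $e_a$ and $f_{N+1-a}$ to $e_{N+1-a}$. So for $u,v\in W_{N+n}$ with
images $x=\pi_nu$ and $y=\pi_nv$,
\[
\langle u,v\rangle=\sum_{a=1}^n\bigl(x_ay_{N+1-a}+\ve\,x_{N+1-a}y_a\bigr).
\]
The right side is $(x,y)$ for even $N$ and $(x,pr_{n+1}y)$ for odd $N$. Thus
the last condition in the definition of $F^a_E$ always becomes
$U_n\subset U_n^\perp$.

We have identified $F^a_E$ with the variety of chains
$U_0\subset\dots\subset U_n\subset U_n^\perp$ that satisfy $\dim U_k=2k$ and
\eqref{band} for $k\le n$. Such a chain extends uniquely to a self-dual flag,
by $U_{N-k}=U_k^\perp$. (For even $N$ this is consistent, as $U_n=U_n^\perp$ by
dimension.) Taking orthogonal complements turns \eqref{band} for $k$ into
\eqref{band} for $N-k$, so the flag lies in $Y$. The inverse morphism forgets
the $U_k$ with $k>n$.
\end{proof}

\subsection{Symmetric Dellac configurations}

\begin{proof}[Proof of Theorem \ref{main}]
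By Lemma \ref{double} we may replace $F^a_E$ with $Y$. Put
$C(D)=Y\cap\Omega(D)$ for each tableau $D$.

For $X\in\fn_D$ the matrix $\exp(X)$ is upper triangular, so it preserves every
$W_i$. Hence $\exp(X)U^D$ satisfies \eqref{band} if and only if $U^D$ does. The
inclusions $W_k\subset U^D_k$ for all $k$ say that $D(i)\le i$ for all $i$. The
inclusions $U^D_k\subset W_{N+k}$ for all $k$ say that $i\le N+D(i)$ for all
$i$. Together they say that $D$ is a Dellac configuration.

By Lemmas \ref{cells} and \ref{dual}, the set $C(D)$ is therefore empty unless
$D\in SDC_N$, in which case
\[
C(D)\simeq\{X\in\fn_D:\ X^*=-X\}
\]
is an affine space of the stated dimension. Intersecting the closed initial
unions of the $\Omega(D)$ with $Y$ shows that the nonempty $C(D)$ form a
cellular decomposition of $Y$.

The remaining claims are the usual consequence (cf.\ \cite[Appendix B]{Fu}).
The compactly supported cohomology of $\bC^d$ is one-dimensional and lies in
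degree $2d$. When the cells are added one at a time, all connecting maps in the
long exact sequences vanish by parity. Since $Y$ is compact, it has no odd
cohomology, and $\dim H^{2d}(Y,\bC)$ is the number of cells of dimension $d$.
\end{proof}

\begin{rem}
These are the same cells as in \cite{BF1}. A symmetric tableau is determined by
its first $n$ columns, so $C(D)$ is obtained by prescribing the pivots of
$U_1,\dots,U_n$. Through $\pi_k$, this prescribes the pivots of each $V_k$ in
the ordered basis $e_{k+1},\dots,e_N,e_1,\dots,e_k$, which is how the cells are
defined there.
\end{rem}

\appendix
\section{Examples of cells and Poincar\'e polynomials}
We write a tableau $D$ as the word $D(1)D(2)\dots D(2N)$.

\subsection{Four columns}
The ten elements of $SDC_4$ and their statistics are
\[
\begin{array}{c|cc}
D&\tinv&\tinv'\\ \hline
11223344&0&0\\
11232344&1&0\\
12123434&1&1\\
11323244&2&1\\
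12132434&2&1
\end{array}
\qquad\qquad
\begin{array}{c|cc}
D&\tinv&\tinv'\\ \hline
12214334&2&2\\
11332244&3&1\\
12314234&3&2\\
12241334&3&2\\
12341234&4&2
\end{array}
\]
Hence $P_{SpF^a_4}(q)=1+2q+3q^2+3q^3+q^4$ and $P_{SOF^a_4}(q)=2+4q+4q^2$, in
agreement with \cite{BF1}.

\subsection{A cell with five columns}
Let $N=5$ and $D=1124332455$. The orbits of inversions are $\{(4,5),(6,7)\}$,
$\{(4,6),(5,7)\}$ and $\{(4,7)\}$. The solutions of $X^*=-X$ in $\fn_D$ are
\[
X=x(M_{67}-M_{45})+y(M_{57}-\ve M_{46})+zM_{47},
\]
with $z=0$ if $\ve=1$. Applying $\pi_1$ and $\pi_2$ to $\exp(X)U^D$ gives
$V_1=\spn(e_2)$ and
\[
V_2=\begin{cases}
\spn(e_3,\ e_2+xe_1+ye_5+ze_4),&\ve=-1,\\
\spn(e_3,\ e_2+xe_1+ye_5-xy\,e_4),&\ve=1.
\end{cases}
\]
So the orthogonal cell is cut out by a quadratic equation in the echelon
coordinates of $V_2$, while it is linear in $X$.

\end{document}
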